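\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cY{\mathcal Y}
\newcommand\m{\mathfrak m}
\newcommand\wt{\widetilde}
\newcommand\take{\smallsetminus}
\newcommand\id{\operatorname{id}}
\newcommand\im{\operatorname{im}}
\newcommand\rank{\operatorname{rank}}
\newcommand\coker{\operatorname{coker}}
\newcommand\length{\operatorname{length}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\se{\sqrt e\,(\underline E,s)}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title{The orthogonal Hopf index via the isotropic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

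\begin{document}
\begin{abstract}
Kool, Oh, Rennemo and Thomas found eight formulae for the multiplicity of an isolated zero of an isotropic section of an orthogonal bundle. We give a short proof of their theorem. It rests on the fact that any $n$-cycle of isotropic vectors in $\C^{2n}$ is rationally equivalent to a multiple of a linear subspace.
\end{abstract}
\maketitle

Let $s$ be a holomorphic isotropic section of the trivial $SO(2n,\C)$ bundle $\underline E$ on $\C^n$, vanishing only at the origin. Oh and Thomas \cite{OT1} give this zero a multiplicity $\se$ by cosection localisation \cite{KL}. The main theorem of \cite{KORT} computes it in eight ways.

The proof there draws on the general theory of square root Euler classes. The winding number formula is taken from the comparison of algebraic and real virtual cycles in \cite{OT2}. The normal cone formula uses \cite[Theorem 4]{EG} and \cite[Lemma 3.4]{OT1}. The $K$-theoretic formula uses the comparison theorem of \cite{OS} and the Riemann-Roch theorem of \cite{OT1}, and the equivariant formula uses the localisation theorem of \cite{OT1}.

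We use none of these. Instead we think of $s$ as a map to the cone $N\subset\C^{2n}$ of isotropic vectors. Removing a maximal isotropic subspace $\Lambda$ from $N$ leaves a vector bundle over $\C^n\take\{0\}$, from which we read off that
$$
A_n(N)\ =\ \Z\cdot[\Lambda].
$$
The graph of $s$ degenerates to its normal cone $C$, which has a class in this group. The winding number, the cosection localised multiplicity and the Euler characteristic of the Clifford complex are all linear functions of $[C]$. So \emph{it is enough to compare them on one linear subspace}, where each is visibly $\pm1$. The other formulae are then elementary properties of the winding number.

For example, take the quadratic form $XY+ZW$ on $\C^4$ and the section
\begin{equation}\label{eg}
s\ =\ (x^2,\,y^2,\,xy,\,-xy)
\end{equation}
studied in \cite{KORT}. Its cone is supported on the divisor $(Z+W=0)\subset N$, which is reduced, irreducible and principal. So $[C]=0$ and the multiplicity vanishes, although $Z(s)$ has length 3.

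From \cite{OT1} we take only definitions and sign conventions, and from \cite{KL} only the localised Gysin map that enters the definition. Everything else we quote is classical. So is the calculation of $A_n(N)$; our contribution is its use to prove the theorem.

\section{Orthogonal Hopf index}\label{OHI}
We fix the following data.
\begin{itemize}
\item $(E,q,o)$ is an oriented nondegenerate complex quadratic space of dimension $2n\ge4$. Its isotropic vectors form the cone $N\subset E$, over the quadric $Q\subset\PP(E)$.
\item $E=E_\R\oplus iE_\R$ with $q$ positive definite on $E_\R$, and $\Re\colon E\to E_\R$ is the projection. We orient $E_\R\cong iE_\R$ by $o$, and write $S(\,\cdot\,)$ for unit spheres.
\item $s=(s_+,s_-)\colon\C^n\to N\subset E_\R\oplus iE_\R$ is continuous with $s^{-1}(0)=\{0\}$. It is an isotropic section of $\underline E=E\times\C^n$.
\end{itemize}
For $a,b\in E_\R$ we have
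\begin{equation}\label{iso}
a+ib\in N\quad\iff\quad|a|=|b|\ \text{ and }\ a\perp b.
\end{equation}
Hence $s_\pm$ vanish only at the origin, and have winding numbers $\deg s_\pm$ on $S^{2n-1}\subset\C^n$. These do not depend on $E_\R$, since any two choices differ by an element of the connected group $SO(E)$.

By \eqref{iso} again, $\Re$ restricts to an isomorphism $\Lambda\to E_\R$ on any maximal isotropic subspace. Its degree is the \emph{sign} $(-1)^{|\Lambda|}$ of \cite[Section 2.3]{OT1}. Fix $\Lambda_\pm$ of sign $\pm1$ and set $P_\pm:=[\PP(\Lambda_\pm)]\in H_{2n-2}(Q)\cong H^{2n-2}(Q)$. We will use some standard facts about quadrics \cite[Section 6.1]{GH}. A maximal isotropic subspace meeting $\Lambda_+$ in codimension $k$ has sign $(-1)^k$. The $P_\pm$ form a basis of $H_{2n-2}(Q)$ and, with $H$ the hyperplane class,
\begin{equation}\label{quad}
P_++P_-\,=\,H^{n-1},\qquad P_\pm\cdot(P_+-P_-)\,=\,\pm(-1)^{n-1}.
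\end{equation}

For holomorphic $s$ the definition of $\se$ is recalled in Section \ref{cosec}. For other $s$ it is defined in \cite{KORT} by \eqref{OH1}, after \cite{BJ}. We keep the labels of \cite{KORT}.

\begin{thm*}[\cite{KORT}]
The formulae \eqref{OH1}--\eqref{OH8} below hold. In \eqref{OH3}, \eqref{OH4}, \eqref{OH6} and \eqref{OH7} the section is assumed holomorphic.
\end{thm*}

\noindent\textbf{Winding number.}
\begin{align}
\se&\ =\ \deg s_+,\tag{OH1}\label{OH1}\\
\se&\ =\ \deg s_-.\tag{OH1$\frac12$}\label{OH15}
\end{align}
\textbf{Projectivisation.} The group $\pi_{2n-1}(Q)$ splits \eqref{split} as $\Z\oplus\Z/2\Z$, or as $\Z\oplus\Z$ when $n=2$. If $\PP(s|_{S^{2n-1}})$ has class $(s_1,s_2)$ then
\begin{equation}\tag{OH2}\label{OH2}
\se\ =\ s_1.
\end{equation}
The spheres $S(\Lambda_\pm)$ generate this group. If the class is $d_1[S(\Lambda_+)]+d_2[S(\Lambda_-)]$ then
\begin{equation}\tag{OH2$\frac12$}\label{OH25}
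\se\ =\ d_1-d_2.
\end{equation}
\textbf{Holomorphic.} If $s$ lies in a maximal isotropic subbundle $\underline\Lambda\subset\underline E$ then
\begin{equation}\tag{OH3}\label{OH3}
\se\ =\ (-1)^{|\underline\Lambda|}\length Z(s).
\end{equation}
Without this hypothesis the two can differ by more than a sign, as in \eqref{eg}.\smallskip

\noindent\textbf{Deforming to simple zeros.} Let $s_t$ be a holomorphic isotropic deformation of $s$ whose zeros $p$ near the origin are simple for small $t\ne0$. With $\Lambda_p:=\im ds_t|_p$,
\begin{equation}\tag{OH4}\label{OH4}
\se\ =\ \sum\nolimits_p(-1)^{|\Lambda_p|}.
\end{equation}
\textbf{Homogeneous case.} If $s$ is homogeneous, inducing $\underline s\colon\PP^{n-1}\to Q$, and $d_\pm:=\int_{\PP^{n-1}}\underline s^*P_\pm$, then
\begin{equation}\tag{OH5}\label{OH5}
\se\ =\ (-1)^{n-1}(d_++d_-)^{\frac1{n-1}}(d_+-d_-).
\end{equation}
\textbf{Normal cone.} With $C:=C_{Z(s)/\C^n}$,
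\begin{equation}\tag{OH6}\label{OH6}
\se\ =\ (-1)^{n-1}\int_{[\PP(C)]}(P_+-P_-).
\end{equation}
\textbf{$K$-theoretic.} Let $M=M^+\oplus M^-$ be the spinor module of $E$, and $\underline M^\bullet$ the 2-periodic complex on $\C^n$ given by Clifford multiplication by $s$. Then
\begin{equation}\tag{OH7}\label{OH7}
\se\ =\ \length\cH^+(\underline M^\bullet)-\length\cH^-(\underline M^\bullet).
\end{equation}
\textbf{Torus localisation.} Let $T=\C^*$ act on $(E,q,o)$, and on $\C^n$ with fixed locus $\{0\}$. If $s$ is equivariant then
\begin{equation}\tag{OH8}\label{OH8}
\se\ =\ \sqrt e^{\,T}(E)\big/e^T(N_{0/\C^n}).
\end{equation}

We will show that every right hand side equals $\deg s_+$ and, in Section \ref{cosec}, that the left hand side does too.

\section{Homotopy groups}\label{hg}
This Section treats \eqref{OH15} to \eqref{OH4}. The first two paragraphs are as in \cite[Section 5]{KORT}.

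The maps $\Re(e^{-i\theta}s)$, $0\le\theta\le\frac\pi2$, vanish only at the origin by \eqref{iso}. They join $s_+$ to $s_-$, so $\deg s_+=\deg s_-$ as \eqref{OH15} requires.

Let $\wt Q:=(N\take\{0\})/\R_{>0}$. It is a circle bundle $\pi\colon\wt Q\to Q$, so $\wt Q$ and $Q$ have the same $\pi_{2n-1}$. By \eqref{iso}, $\Re\colon\wt Q\to S(E_\R)$ is the unit tangent bundle, and $S(\Lambda_+)$ is a section of it. Therefore
\begin{equation}\label{split}
\pi_{2n-1}(Q)\ =\ \pi_{2n-1}\big(S(E_\R)\big)\oplus\pi_{2n-1}(S^{2n-2}).
\end{equation}
The first summand is $\Z$. The second is $\Z$ for $n=2$ and $\Z/2\Z$ for $n>2$. The first projection is $\Re_*$, which sends the class of $s$ to $\deg s_+$ and $[S(\Lambda_\pm)]$ to $\pm1$. So $\deg s_+=s_1=d_1-d_2$, as in \eqref{OH2} and \eqref{OH25}. That the $[S(\Lambda_\pm)]$ generate is checked in Appendix \ref{app}, and is used nowhere else.

For \eqref{OH3}, choose a holomorphic frame $g(z)\colon\C^n\to\underline\Lambda|_z$ near the origin and write $s(z)=g(z)f(z)$, so that $Z(f)=Z(s)$. The isotropic sections $g(tz)f(z)$, $0\le t\le1$, vanish only at the origin. Thus $\deg s_+$ is the degree $(-1)^{|\underline\Lambda|}$ of $\Re\circ\,g(0)$ times the local degree of $f$. The latter is $\length Z(f)$ by the classical Hopf index formula \cite[Section 5.2]{GH}.

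For \eqref{OH4}, note that for small $t$ the winding number $\deg s_+$ is the sum of the local degrees of $\Re s_t$ at the points $p$. The quadratic term of the identity $q(s_t,s_t)=0$ at $p$ says that the $n$-dimensional space $\Lambda_p$ is isotropic. So the derivative $\Re\circ\,ds_t|_p$ is invertible, and the local degree is its sign $(-1)^{|\Lambda_p|}$.

\section{Homology groups}
Next we deal with \eqref{OH5} and \eqref{OH6}. Let $\pi^!\colon H_{2n-2}(Q)\to H_{2n-1}(\wt Q)$ take a cycle to the circle bundle over it.

\begin{lem}\label{link}
For $\gamma\in H_{2n-2}(Q)$, the degree of $\Re\colon\wt Q\to S(E_\R)$ on $\pi^!\gamma$ is $(-1)^{n-1}\gamma\cdot(P_+-P_-)$.
\end{lem}

\begin{proof}
We may take $\gamma=P_\pm$. Then $\pi^!\gamma=[S(\Lambda_\pm)]$, and both numbers are $\pm1$ by \eqref{quad}.
\end{proof}

If $s$ is homogeneous of degree $d\ge1$ then $S^{2n-1}\to\wt Q$ covers $\underline s$ and has degree $d$ on the circle fibres. So its homology class is $d\cdot\pi^!\underline s_*[\PP^{n-1}]$, and Lemma \ref{link} gives $\deg s_+=(-1)^{n-1}d\,(d_+-d_-)$. Since $\underline s^*\cO(1)\cong\cO(d)$, we have $d^{n-1}=d_++d_-$ by \eqref{quad}. This is the formula in \eqref{OH5}.

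\subsection*{The normal cone}
We need winding numbers on singular spaces. Pull back the orientation class of $(E_\R,E_\R\take\{0\})$ by $\Re$ to get, by \eqref{iso}, a class
$$
u\ \in\ H^{2n}\big(N,N\take\{0\}\big).
$$
Let $Y$ be a complex space of pure dimension $n$, with a map $f\colon Y\to N$ such that $f^{-1}(0)$ is compact. Then $f^*u$ has compact support, so we can pair it with the Borel-Moore fundamental class (with multiplicities) and set
$$
w(Y)\ :=\ \int_{[Y]}f^*u.
$$
Thus $w(\Lambda)=(-1)^{|\Lambda|}$, while $w(\C^n)=\deg s_+$ when $f=s$.

Now let $s$ be holomorphic. Let $A$ be the ring of holomorphic germs at $0\in\C^n$ and $I\subset A$ the ideal of $Z(s)$. Since $A/I$ is finite dimensional,
$$
C\ =\ \operatorname{Spec}\,\bigoplus\nolimits_kI^k/I^{k+1}\ \subset\ Z(s)\times N
$$
is an algebraic scheme, even if $s$ is not algebraic. It has pure dimension $n$ and is finite over $N$. We regard $[C]$ as a cycle on $N$, and $\cO_C$ as a coherent sheaf on $N$.

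\begin{lem}\label{wC}
$w(C)=\deg s_+$.
\end{lem}

\begin{proof}
Let $\cY\subset\C^n\times N\times\C$ be the closure of $\{(z,\,s(z)/t,\,t):t\ne0\}$. This is the deformation to the normal cone \cite[Section 5.1]{F}, flat over $\C$ with fibres $\cY_1=\C^n$ and $\cY_0=C$. So $[\cY_1]=[\cY_0]$ in the Borel-Moore homology of $\cY|_{[0,1]}$. Points $(z,v,t)$ of $\cY$ satisfy $s(z)=tv$, so $v=0$ forces $z=0$. Hence the pullback of $u$ has compact support in $\cY|_{[0,1]}$, and takes the same value on the two fibres.
\end{proof}

The cycle $[C]$ is the affine cone on $[\PP(C)]$, so $w(C)$ is the degree of $\Re$ on its link $\pi^![\PP(C)]$. By Lemmas \ref{link} and \ref{wC}, the right hand side of \eqref{OH6} is therefore $\deg s_+$.

\section{Chow groups}
Here is the fact behind \eqref{OH1} and \eqref{OH7}. Any maximal isotropic subspace $\Lambda$ has an isotropic complement, which $q$ identifies with $\Lambda^*$. Then
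$$
N\ =\ \big\{(\sigma,\tau)\in\Lambda\oplus\Lambda^*\ :\ \langle\sigma,\tau\rangle=0\big\}.
$$

\begin{prop}\label{key}
We have $A_k(N)=0$ for $k<n$, and $A_n(N)$ is generated by the class of any maximal isotropic subspace $\Lambda$. For holomorphic $s$,
\begin{equation}\label{class}
[C]\ =\ (-1)^{|\Lambda|}\deg s_+\cdot[\Lambda]\ \in\ A_n(N).
\end{equation}
\end{prop}

\begin{proof}
The projection $(\sigma,\tau)\mapsto\tau$ makes $N\take\Lambda$ a vector bundle of rank $n-1$ over $\Lambda^*\take\{0\}$. So $A_k(N\take\Lambda)$ is a quotient of $A_{k-n+1}(\Lambda^*)$ by \cite[Propositions 1.8 and 1.9]{F}. For $k\le n$ this is zero, because $k-n+1\le1<n$. The exact sequence
$$
A_k(\Lambda)\longrightarrow A_k(N)\longrightarrow A_k(N\take\Lambda)\longrightarrow0
$$
now gives the first sentence. In particular $[C]=m[\Lambda]$ for some $m\in\Z$. Rationally equivalent cycles have the same Borel-Moore class \cite[Section 19.1]{F}, so we may apply $w$. By Lemma \ref{wC} we get $\deg s_+=(-1)^{|\Lambda|}m$.
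\end{proof}

\section{Cosection localisation}\label{cosec}
We recall the definition of $\se$ for holomorphic $s$ and prove \eqref{OH1}. From now on $E=\Lambda\oplus\Lambda^*$ with $\Lambda$ positive, so $\Lambda^*$ has sign $(-1)^n$.

View $E$ as the trivial bundle over $\Lambda$ with fibre $\Lambda^*$. The pairing $\langle\sigma,\tau\rangle$ is a cosection of this bundle, surjective away from $\sigma=0$, with kernel $N$. In this situation the localised Gysin map of Kiem and Li \cite[Proposition 1.3 and Section 2]{KL} is a homomorphism
$$
0^!_{\mathrm{loc}}\ \colon\ A_n(N)\ \longrightarrow\ A_0(\{0\})\otimes\Q\ =\ \Q.
$$
On cycles lying over $\sigma=0$ it is defined to be the ordinary intersection with the zero section. In particular $0^!_{\mathrm{loc}}[\Lambda^*]=1$.

The multiplicity of \cite[Section 3.2 and Definition 3.3]{OT1}, as spelled out in \cite[Section 7]{KORT}, is
$$
\se\ :=\ (-1)^n\,0^!_{\mathrm{loc}}\big[C_{C\cap\Lambda/C}\big].
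$$
Here $C_{C\cap\Lambda/C}$ is the flat limit as $t\to0$ of the images of $C$ under $(\sigma,\tau)\mapsto(\sigma,\tau/t)$.

These maps preserve $N$, so the limit is rationally equivalent to $[C]$ in $N$. By \eqref{class} applied to $\Lambda^*$, its class is $(-1)^n\deg s_+\cdot[\Lambda^*]$. Therefore
$$
\se\ =\ \deg s_+\cdot0^!_{\mathrm{loc}}[\Lambda^*]\ =\ \deg s_+,
$$
which is \eqref{OH1}.

\begin{rmk}
For algebraic $s=(\sigma,\tau)$ one can also apply the operator of \cite[Section 3.2]{OT1} to $\C^n$ itself, without first passing to $C$. We check that this variant of the definition gives $\deg s_+$ too.\footnote{Topological descriptions of the localised Gysin map go back to \cite[Appendix A]{KL}. For the square root Euler class and blow ups see \cite{KP} and \cite[Section 5]{Sa}.}

The operator degenerates $\C^n$ to the limit $C'=C_{Z(\tau)/\C^n}\subset\C^n\times N$ of the graphs of $(\sigma,\tau/t)$, and the proof of Lemma \ref{wC} gives $w(C')=\deg s_+$. It then applies $(-1)^n$ times the Kiem-Li map. So we must see that this map sends each component $V$ of $C'$ to $(-1)^nw(V)$. If $\sigma|_V=0$ then $V=\{0\}\times\Lambda^*$ and both numbers are 1. Otherwise blow up $V$ along $Z(\sigma)$. Then $\sigma$ lies in a line subbundle $L\subset\underline\Lambda$, and $\tau$ in its annihilator $K\subset\underline\Lambda^*$. The formula \cite[Equation 2.1]{KL} is minus the localised Euler number of the section $(\sigma,\tau)$ of $L\oplus K$. But $L\oplus K$ is maximal isotropic of sign $(-1)^{n-1}$. Identifying it with $\underline E_\R$ by $\Re$ shows that this Euler number is $(-1)^{n-1}w(V)$, as required.
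\end{rmk}

\section{$K$-theoretic}
To prove \eqref{OH7} we again pass from $\C^n$ to $C$, and from $C$ to $\Lambda$.

The spinor module is $M=\bigwedge^\bullet\Lambda^*$, with $M^+$ the even part, and $(\sigma,\tau)\in E$ acts by $\sigma\lrcorner+\tau\wedge$. For any $\C[N]$-module $F$, the action $\delta$ of the tautological isotropic vector makes $M\otimes_\C F$ a 2-periodic complex, as in \cite{PV}. Write $\cH^\pm(F)$ for its cohomology, and
$$
\chi(F)\ :=\ \dim\cH^+(F)-\dim\cH^-(F)
$$
when the dimensions are finite.\footnote{Up to sign $\chi$ is Hochster's theta pairing \cite{Ho} with $\cO_\Lambda$. Studying that pairing through Grothendieck and Chow groups is a known technique; see \cite{MPSW,DK}. Buchweitz and van Straten \cite{BvS} use topological $K$-theory to express it as a linking number on any isolated hypersurface singularity, a close relative of \eqref{OH7}. We do not use these results.} The right hand side of \eqref{OH7} is $\chi(A)$, where $A$ is a $\C[N]$-algebra via $s$.

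For $e\in E$ the Clifford relation says that $e\delta+\delta e$ is multiplication by the linear function dual to $e$. These functions generate the ideal $\m$ of $0\in N$, so
\begin{equation}\label{kill}
\m\cdot\cH^\pm(F)\ =\ 0.
\end{equation}

\begin{lem}\label{chiC}
$\chi(A)=\chi(\cO_C)$.
\end{lem}

\begin{proof}
The Rees algebra $R:=A[t,I/t]\subset A[t,t^{-1}]$ is Noetherian, and is a $\C[N]$-algebra via $s/t$. Its fibres $R_c:=R/(t-c)$ are $R_1=A$ and $R_0=\cO_C$. By \eqref{kill} the $\cH^\pm(R)$ are finitely generated over $R/\m R=(A/I)[t]$, and hence over $\C[t]$. The long exact sequence of $0\to R\xrightarrow{t-c}R\to R_c\to0$ gives
$$
\dim\cH^\pm(R_c)\ =\ \dim\coker\big(t-c\,\big|\,\cH^\pm(R)\big)+\dim\ker\big(t-c\,\big|\,\cH^\mp(R)\big).
$$
On a finitely generated $\C[t]$-module, $\dim\coker(t-c)-\dim\ker(t-c)$ is the rank. So $\chi(R_c)=\rank\cH^+(R)-\rank\cH^-(R)$ for every $c$.
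\end{proof}

By \eqref{kill} and the long exact sequence, $\chi$ defines a homomorphism on the Grothendieck group of coherent sheaves on $N$. Let $G_k$ be the subgroup generated by sheaves of dimension $\le k$. By \cite[Example 15.1.5]{F}, $[V]\mapsto[\cO_V]$ defines a surjection $A_k(N)\to G_k/G_{k-1}$, taking the cycle of a $k$-dimensional sheaf to the class of that sheaf. So Proposition \ref{key} shows first that $G_{n-1}=0$, and then that $[\cO_C]=\deg s_+\cdot[\cO_\Lambda]$. On $\Lambda$ we have $\delta=\sigma\lrcorner$, which is the differential of the Koszul resolution of the origin. Thus $\chi(\cO_\Lambda)=1$ and
$$
\chi(A)\ =\ \chi(\cO_C)\ =\ \deg s_+,
$$
proving \eqref{OH7}.

\section{Torus localisation}
The image of $T$ lies in a maximal torus of $SO(E)$, and that of $S^1\subset T$ lies in a maximal compact subgroup. So we may choose the positive subspace $\Lambda$ to be $T$-invariant and $E_\R$ to be $S^1$-invariant. Then $\Re\colon\Lambda\to E_\R$ is an isomorphism of oriented representations of $S^1$, so $\sqrt e^{\,T}(E)=e^T(\Lambda)$ is the equivariant Euler class of $E_\R$.

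The map $s_+$ is $S^1$-equivariant. Consider
$$
s_+^*\ \colon\ H^{2n}_{S^1}\big(E_\R,E_\R\take\{0\}\big)\ \longrightarrow\ H^{2n}_{S^1}\big(\C^n,\C^n\take\{0\}\big).
$$
Each group is a copy of $\Z$ generated by its equivariant Thom class. Forgetting the action shows that the map is multiplication by $\deg s_+$. Thom classes restrict to Euler classes at the origin, so
$$
\sqrt e^{\,T}(E)\ =\ \deg s_+\cdot e^T(N_{0/\C^n}).
$$
The last factor is nonzero because the fixed point is isolated. This proves \eqref{OH8}.

\appendix
\section{Generators}\label{app}
It remains to prove the following statement from \eqref{OH25}. In \cite[Appendix A]{KORT} it is deduced by induction on $n$ from a calculation with quaternions. We use instead the homotopy from the usual proof of the hairy ball theorem.

\begin{lem}
The classes $[S(\Lambda_\pm)]$ generate $\pi_{2n-1}(Q)$.
\end{lem}

\begin{proof}
For $n=2$ they are the Hopf maps onto the two rulings of $Q=\PP^1\times\PP^1$, so they generate. For $n>2$ their sum lies in the summand $\Z/2\Z$ of \eqref{split}, and we need only show it is nonzero.

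Write $E_\R=\C^{n-1}\oplus\C$ as an oriented Euclidean space, with orthogonal complex structures $J_\pm:=(i,\pm i)$. Since $SO(E)$ is connected and transitive on subspaces of each sign, we may take $\Lambda_\pm$ to be the image of $v_\pm\colon a\mapsto a-iJ_\pm a$. The sections $v_\pm$ of $\wt Q\to S(E_\R)$ have classes $\pm[S(\Lambda_\pm)]$. So suppose, for a contradiction, that there is a homotopy $h$ from $v_+$ to $v_-$. We may assume it is a homotopy through sections. (Follow $h$ by the reverse of $v_-\circ\Re\circ\,h$. The result projects to a contractible loop of maps, and we lift the contraction.)

A section $a\mapsto a-ib(a)$ gives a path
$$
a\ \longmapsto\ a\cos\theta+b(a)\sin\theta,\qquad0\le\theta\le\pi,
$$
from $\id$ to $-\id$ in the space $\mathcal M$ of self maps of $S(E_\R)$. For $v_\pm$ the path is $e^{\theta J_\pm}$, so $h$ makes these two paths homotopic with fixed endpoints. Hence the loop
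$$
e^{-\theta J_-}e^{\theta J_+}\ =\ (\id,\,e^{2i\theta}),\qquad0\le\theta\le\pi,
$$
is contractible in $\mathcal M$. But this loop generates $\pi_1(SO(2n))$. The $J$-homomorphism $\pi_1(SO(2n))\to\pi_{2n+1}(S^{2n})=\Z/2\Z$ is an isomorphism \cite{W}, and by its construction it factors through $\pi_1(\mathcal M)$. This is the required contradiction.
\end{proof}

\end{document}
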